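\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{{\mathsf T}}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\hv}{\mathbf h}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\uv}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\wv}{\mathbf w}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\cv}{\mathbf c}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Secrecy Degrees of Freedom Region of the $K$-User MISO Broadcast Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the secrecy degrees of freedom (SDoF) region of the $K$-user multiple-input single-output (MISO) broadcast channel with confidential messages and delayed channel state information at the transmitter (CSIT), for all $M\ge K$ transmit antennas and any number of colluding receivers. Without collusion the sum SDoF is $(K-1)/(1+\frac12+\dots+\frac1{K-1})$, so confidentiality costs exactly one user. With at least as many antennas as receivers we also find the sum SDoF against external eavesdroppers. For two users it is $24/23$, which closes the gap between the known bounds $36/37$ and $16/15$. For fewer antennas we develop a new converse. It shows that the wiretap SDoF $2/3$ survives $L$ eavesdroppers if and only if $L<M$, and that the SDoF at $L=M$ is $2M^2/(3M^2+1)$. It also gives the three-user region without collusion for every $M$.
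\end{abstract}

\section{Introduction}
A transmitter that learns the fading only after it has changed can still reconstruct what each receiver overheard. Maddah-Ali and Tse \cite{MAT} used this to show that the $K$-user MISO broadcast channel with $M\ge K$ antennas has $K/\eta_K$ degrees of freedom (DoF), where $\eta_K=1+\frac12+\dots+\frac1K$. Yang, Piantanida, Kobayashi and Shamai \cite{YPKS} added a secrecy constraint for two receivers. They proved that the wiretap channel has SDoF $2/3$ and that the broadcast channel with confidential messages (BCC) has the region $3d_1+d_2\le2$, $d_1+3d_2\le2$.

Two receivers are now well understood, also with several receive antennas \cite{YKPS} or alternating CSIT \cite{MTU}. Without feedback from the eavesdroppers the wiretap SDoF is $1/2$, whatever their number \cite{LA}. Much less is known when three or more receivers supply delayed CSIT. For two users and one external eavesdropper, Tandon, Piantanida and Shamai \cite{TPS} placed the sum SDoF between $36/37$ and $16/15$. The exact regions for that model in \cite{AZS} require some instantaneous CSIT. For the three-user BCC, upper and lower bounds on the sum SDoF are given in \cite{three}. The closest exact $K$-user result is for a different channel: Czap, Prabhakaran, Fragouli and Diggavi \cite{Czap} treat erasure broadcast channels with feedback when all $K-1$ unintended receivers collude.

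This paper gives exact answers for many receivers. Theorem~\ref{thm:bcc} is the full region of the $K$-user BCC for $M\ge K$, with coalitions of any size. Theorem~\ref{thm:ext} solves the problem of \cite{TPS} for any number of users and eavesdroppers. Both rest on a scheme in which everything a receiver hears in one block becomes its key for the next. Theorems~\ref{thm:wt} and~\ref{thm:three} concern fewer antennas than receivers. There the bound $2/3$ is no longer tight, and the converse has to identify the signal levels that two receivers both know.

Section II fixes the model, Section III treats the case of enough antennas, and Section IV the case of too few. Section V states what remains open.

{\bf Notations:} $[m]=\{1,\dots,m\}$, $\eta_0=0$, $X^n=(X_1,\dots,X_n)$ and $W_B=(W_k)_{k\in B}$. Logarithms are binary. We write $f\lesssim g$ if $\limsup_{P\to\infty}\limsup_{n\to\infty}(f-g)/(n\log P)\le0$.

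\section{System Model}
A transmitter with $M\ge2$ antennas is heard by $N$ single-antenna receivers:
\[
y_{k,t}=\hv_{k,t}^\T\xv_t+\xi_{k,t},\qquad k\in[N],\ t\in[n].
\]
The noises $\xi_{k,t}$ are independent $\mathcal{CN}(0,1)$, and $\sum_t\E\|\xv_t\|^2\le nP$. All fading coefficients are i.i.d., with a bounded density on $\CC$ and a finite second moment, as in Rayleigh fading. Let $S_t=(\hv_{k,t})_{k\in[N]}$. Every entropy and mutual information is implicitly conditioned on $S^n$.

\begin{definition}
The messages $W=(W_1,\dots,W_N)$ are independent and uniform, and $W_k$ has $R_k$ bits. The input $\xv_t$ is a function of $W$, $S^{t-1}$ and private randomness. Receiver $k$ decodes $W_k$ from $(Y_k^n,S^n)$. A family $\mathcal J$ of \emph{curious} sets of receivers is given. A tuple $(d_k)$ is \emph{achievable} if for each $P$ there are codes with error probability tending to $0$ as $n\to\infty$, such that $R_k\gtrsim d_k\,n\log P$ for all $k$ and
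\[
I(W_{[N]\setminus J};Y_J^n)\lesssim0\qquad\text{for all }J\in\mathcal J.
\]
\end{definition}

This is the secrecy criterion of \cite{YPKS}. By Fano's inequality and the independence of the messages, it is equivalent to
\begin{equation}\label{eq:sec}
I(W_{[N]\setminus J};Y_J^n\mid W_J)\lesssim0.
\end{equation}
The achievable set is convex by time sharing, and closed by a diagonal argument in $P$. We consider two settings.
\begin{itemize}
\item \emph{BCC with $s$-collusion:} $N=K$ and $\mathcal J$ consists of all sets of size $s$, where $1\le s<K$. The usual BCC has $s=1$.
\item \emph{External eavesdroppers:} $N=K+L$, the last $L$ receivers have no message, and $\mathcal J$ consists of these $L$ singletons.
\end{itemize}

\section{Broadcast Channel with Confidential Messages}

\begin{theorem}[SDoF region]\label{thm:bcc}
Let $M\ge K$ and label the users so that $d_1\ge\dots\ge d_K\ge0$. This tuple is achievable on the BCC with $s$-collusion if and only if
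\begin{equation}\label{eq:region}
F_m\triangleq\sum_{i=1}^m\frac{d_i}{i}+\frac{s}{m-s}\sum_{i=1}^{m-s}\frac{d_i}{s+i}\le1,\qquad m=s+1,\dots,K.
\end{equation}
The sum SDoF is $K(K-s)/(K\eta_K-s\eta_s)$.
\end{theorem}

\begin{remark}
The case $K=2$ is the region of \cite{YPKS}. For $s=1$ the sum SDoF is $(K-1)/\eta_{K-1}$, which is the sum DoF of $K-1$ users without secrecy. Table~\ref{tab:sum} lists some values.
\end{remark}

\begin{table}[ht]
\caption{Exact sum (S)DoF with delayed CSIT and $M\ge N$.}\label{tab:sum}
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
$K$ & no secrecy \cite{MAT} & external eavesdroppers & BCC, $s=1$ & BCC, $s=K-1$\\\hline\hline
2 & $4/3$ & $24/23$ & $1$ & $1$\\\hline
3 & $18/11$ & $108/79$ & $4/3$ & $6/5$\\\hline
4 & $48/25$ & $960/577$ & $18/11$ & $24/17$\\\hline
\end{tabular}
\end{table}

\subsection{Outer Bound on the SDoF Region}
For a set $B$, let $\Phi_b(B)=\sum_i d_{(i)}/(b+i)$, where $d_{(1)}\ge d_{(2)}\ge\cdots$ lists $(d_k)_{k\in B}$. The next lemma extends the statistical equivalence argument of \cite{YPKS,YKPS}.

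\begin{lemma}\label{lem:outer}
Let $J\in\mathcal J$ and $B\supsetneq J$, with $|J|=s$ and $|B|=m$. Every achievable tuple satisfies $\Phi_0(B)+\frac{s}{m-s}\Phi_s(B\setminus J)\le1$.
\end{lemma}
\begin{IEEEproof}
Put $a(A)=I(X^n;Y_A^n\mid W_A)/|A|$ and $a(\emptyset)=n\log P$. We claim that for $k\notin A$ and $A'=A\cup\{k\}$,
\begin{equation}\label{eq:chain}
a(A)\gtrsim\frac{I(X^n;Y_{A'}^n\mid W_A)}{|A'|}\gtrsim a(A')+\frac{R_k}{|A'|}.
\end{equation}
The second step is the chain rule and Fano's inequality. For $A=\emptyset$ the first step follows from the power constraint. Otherwise, condition on $(Y_{A'}^{t-1},W_A,S^{t-1})$. The pairs $(\hv_{j,t},Y_{j,t})$ are then exchangeable. So the differential entropy of $i$ current outputs depends only on $i$, is concave in $i$, and vanishes at $0$. Hence
\[
\frac{h(Y_{A'}^n\mid W_A)}{|A'|}\le\sum_t\frac{h(Y_{A,t}\mid Y_{A'}^{t-1},W_A)}{|A|}\le\frac{h(Y_A^n\mid W_A)}{|A|}.
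\]
Subtracting $n\log(\pi e)$ proves \eqref{eq:chain}. Iterating it from $\emptyset$ to $B$ and from $J$ to $B$ gives
\[
n\log P\gtrsim a(B)+\Phi_0(B)\,n\log P,\qquad a(J)\gtrsim a(B)+\Phi_s(B\setminus J)\,n\log P.
\]
By \eqref{eq:sec}, $m\,a(B)\ge I(X^n;Y_J^n\mid W_B)\gtrsim s\,a(J)$. Thus $(m-s)a(B)\gtrsim s\,\Phi_s(B\setminus J)\,n\log P$, and the lemma follows.
\end{IEEEproof}

The choice $B^*=[m]$, $J^*=\{m-s+1,\dots,m\}$ shows that \eqref{eq:region} is necessary.

\subsection{Achievability: Overheard Signals as Keys}
A \emph{block} of length $\tau$ has data variables $\cv_k\in\CC^{D_k}$ and artificial noise variables $\uv$. Each entry of $\xv_t$ is a linear form in these variables, with coefficients rational in $S^{t-1}$. All ranks below are therefore almost surely (a.s.) constant. Let $V_B$ be the span of the forms $\hv_{k,t}^\T\xv_t$ with $k\in B$, $t\le\tau$, and let $C_B$ be the span of the coordinates of $\cv_B$. We require decodability, that is, $C_{\{k\}}\subseteq V_{\{k\}}$ for all $k$. The dimension of the interference at $B$ is
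\[
r(B)=\dim V_B-\dim C_B.
\]

\begin{lemma}\label{lem:key}
If a block has $r(B)\ge r(J)$ for all $J\in\mathcal J$ and all $B\supseteq J$, then $(D_k/\tau)_k$ is achievable.
\end{lemma}

Taking keys from the previous block goes back to \cite{AC}, and \cite{YPKS,Czap} already use keys shorter than the message. Here the keys are correlated and partly known to $J$. We handle this with the cut argument for time-unfolded networks of \cite{ADT}. We also need the following form of the matroid intersection theorem \cite{Lov}: for vectors $\av_e,\bv_e$ and almost all scalars $g_e$,
\[
\rank\sum_e g_e\av_e\bv_e^\T=\min_I\{\rank(\av_e)_{e\in I}+\rank(\bv_e)_{e\notin I}\}.
\]
Apply it to $\sum_k\mathbf F_k\mathbf G_k\mathbf Y_k$, with $g_e$ the entries of the $\mathbf G_k$. For any $I$ and $k$, either every column of $\mathbf F_k$ occurs in $I$ or every row of $\mathbf Y_k$ occurs outside $I$. So for almost all $(\mathbf G_k)$,
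\begin{equation}\label{eq:rank}
\rank\sum_k\mathbf F_k\mathbf G_k\mathbf Y_k\ge\min_A\{\rank(\mathbf F_k)_{k\notin A}+\rank(\mathbf Y_k)_{k\in A}\},
\end{equation}
where the $\mathbf F_k$ are placed side by side and the $\mathbf Y_k$ are stacked.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:key}]
\emph{Scheme.} Run the block $b$ times, each time with fresh artificial noise. Let $\yv_k^{(i)}$ be the noise-free output of receiver $k$ in run $i$. In run $1$ the data variables are also artificial noise. For $i\ge2$ set
\[
\cv_k^{(i)}=\vv_k^{(i)}+\mathbf G_k^{(i)}\yv_k^{(i-1)},
\]
where $\vv_k^{(i)}$ holds the message symbols. The transmitter can form $\cv_k^{(i)}$ from delayed CSIT, and $\vv_k^{(i)}$ is a linear function of $(\yv_k^{(i-1)},\yv_k^{(i)})$.

\emph{Rank at a curious set.} Fix $J\in\mathcal J$. If $\vv_J=0$, then $\cv_J^{(i)}$ is a function of $\yv_J^{(i-1)}$ for $i\ge2$. So all the outputs of $J$ together have rank at most $\dim C_J+b\,r(J)$. We show that the artificial noise alone attains this rank.

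Set all $\vv_k=0$. For $B\supseteq J$, let $f_i(B)$ be the rank of $(\yv_J^{(1)},\dots,\yv_J^{(i-1)},\yv_B^{(i)})$. Let $\rho(A,B)=\dim(V_B+C_A)-\dim C_A$, which is the rank of the outputs of $B$ in one block when $\cv_A=0$. Then $f_1(B)=\dim C_J+\rho(J,B)$. For $i\ge2$ write
\[
\yv_B^{(i)}=\mathbf F_0\uv^{(i)}+\sum_k\mathbf F_k\mathbf G_k^{(i)}\yv_k^{(i-1)}.
\]
Reduce the columns of each $\mathbf F_k$ modulo those of $\mathbf F_0$, and the forms $\yv_k^{(i-1)}$ modulo the outputs of $J$ in runs $1,\dots,i-1$. Since $\uv^{(i)}$ is fresh, $f_i(B)$ equals $f_{i-1}(J)+\rank\mathbf F_0$ plus the rank of the reduced sum. The reduced forms vanish for $k\in J$, so \eqref{eq:rank} gives
\[
f_i(B)\ge\min_{A\supseteq J}\{f_{i-1}(A)+\rho(A,B)\}
\]
for almost all $\mathbf G^{(i)}$. By Fubini's theorem, one fixed choice of the matrices works for all $J$ and almost all channels. Hence
\[
f_b(J)\ge\dim C_J+\sum_{i=1}^b\rho(B_{i-1},B_i)
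\]
for some sets $B_i\supseteq J$ with $B_0=B_b=J$.

Let $\tilde B_j\supseteq J$ be the set of receivers that lie in at least $j$ of $B_1,\dots,B_b$, equivalently in at least $j$ of $B_0,\dots,B_{b-1}$. The function $(A,B)\mapsto\dim(V_B+C_A)$ is submodular and $\dim C_A$ is modular. So replacing two of the pairs $(B_{i-1},B_i)$ by their componentwise union and intersection does not increase the sum. Repeat this until the pairs are nested, when they are the pairs $(\tilde B_j,\tilde B_j)$. We obtain
\[
\sum_i\rho(B_{i-1},B_i)\ge\sum_j\rho(\tilde B_j,\tilde B_j)=\sum_jr(\tilde B_j)\ge b\,r(J).
\]
Thus, apart from terms in $\vv_J$, the set $J$ observes $\mathbf A\vv_{[N]\setminus J}+\mathbf B\wv$, where $\wv$ collects all artificial noise and $\rank[\mathbf A\ \mathbf B]=\rank\mathbf B$ a.s.

\emph{Coding.} Multiply each $\xv_t$ by a nonzero function of $S^{t-1}$ so that its coefficient matrix has norm at most $1$. This changes no rank. Give all message and artificial noise variables the law $\mathcal{CN}(0,\epsilon P)$, where the constant $\epsilon$ is small enough for the power constraint. For a random matrix $\mathbf Q$ with $\E\|\mathbf Q\|^2<\infty$, dominated convergence gives
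\[
\E\log\det(\mathbf I+P\mathbf Q\mathbf Q^*)=(\E\rank\mathbf Q)\log P+o(\log P).
\]
Regard the $b$ runs as one use of a memoryless channel. Independent Gaussian codebooks then deliver $(b-1)D_k\log P-o(\log P)$ bits per use to receiver $k$. Fix good codebooks. The codewords are independent of the fading and their average covariance is at most $cP\mathbf I$ for some constant $c\ge\epsilon$. By the Gaussian entropy bound and the concavity of $\log\det$, the leakage \eqref{eq:sec} per use is at most
\[
\E\log\det\bigl(\mathbf I+cP(\mathbf A\mathbf A^*+\mathbf B\mathbf B^*)\bigr)-\E\log\det(\mathbf I+\epsilon P\mathbf B\mathbf B^*)=o(\log P).
\]
Finally let $b\to\infty$.
\end{IEEEproof}

A \emph{noise slot} carries $M$ fresh artificial noise variables. It adds $\min(|B|,M)$ to $r(B)$.

\begin{corollary}\label{cor:single}
If all curious sets are singletons and a block has $r(J)\le\ell$ for all $J\in\mathcal J$, with $\ell$ an integer, then $(D_k/(\tau+\ell))_k$ is achievable.
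\end{corollary}
\begin{IEEEproof}
After $\ell$ noise slots are appended, $r(B)\ge2\ell\ge r(J)$ whenever $B\supsetneq J$.
\end{IEEEproof}

\subsection{Achieving the Whole Region}
We use the scheme of \cite{MAT}, keeping receivers without data as overhearers.

\begin{lemma}\label{lem:mat}
Let $M\ge N$ and $\emptyset\ne A\subseteq[N]$. There is a block of length $N!\,\eta_{|A|}$ with $D_k=N!$ for $k\in A$, $D_k=0$ otherwise, and $r(B)=N!\,|B|\,(\eta_{|A\cup B|}-\eta_{|B|})$ for all $B$.
\end{lemma}
\begin{IEEEproof}
Each nonempty $T\subseteq[N]$, in order of increasing size, gets $(|T|-1)!\,(N-|T|)!$ slots. Each of these carries $N-|T|+1$ \emph{symbols of type $T$}, one per antenna. The symbols of type $\{k\}$ are the entries of $\cv_k$, or zeros if $k\notin A$. For $|T|\ge2$ and each index $i$, let $z_j$, $j\in T$, be the form heard by $j$ in the $i$th slot of $T\setminus\{j\}$. The $|T|-1$ differences $z_j-z_{\min T}$, $j\neq\min T$, are symbols of type $T$. This produces the required $(|T|-1)!\,(N-|T|+1)!$ symbols.

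Receiver $k$ recovers all symbols of every type $T\ni k$, by downward induction on $|T|$. Indeed, for $j\notin T$, the symbols of type $T\cup\{j\}$ and its own observations give it what $j$ heard in the slots of $T$. It then has $N-|T|+1$ a.s.\ independent equations for each such slot.

By upward induction, symbols of type $T$ involve only $\cv_T$, and each $k\in T$ can compute them from $\cv_k$ and its earlier observations. So the slots with $T\cap A=\emptyset$ are silent, and we delete them. Also, only slots with $T\cap B=\emptyset$ contribute to $r(B)$, each at most $|B|$.

For $k\in T$, the number of slots of $T$ is the number of orderings of $[N]$ in which the predecessors of $k$ form $T\setminus\{k\}$. Hence $N!/(|B'|+1)$ slots have a type that contains $k$ and avoids a given set $B'\not\ni k$. Classifying types by their first element in $A\setminus B$, we find that $N!(\eta_{|A\cup B|}-\eta_{|B|})$ slots meet $A$ and avoid $B$. This gives the length and the upper bound on $r(B)$.

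For the lower bound, let $k\notin B\neq\emptyset$. Suppose that the entries of $\xv_t$ span $q$ dimensions modulo $C_B$ and the earlier observations of $B\cup\{k\}$. Then slot $t$ enlarges $V_B+C_B$ by at least $\min(|B|,q)$ dimensions a.s., and $V_{B\cup\{k\}}+C_B$ by at most $\min(|B|+1,q)$. Summing over $t$,
\[
\frac{r(B)}{|B|}\ge\frac{r(B\cup\{k\})+D_k}{|B|+1}.
\]
Iterate over $k\in A\setminus B$.
\end{IEEEproof}

Let $d_1\ge\dots\ge d_N\ge d_{N+1}=0$ be rational with $d_1>0$, and put
\[
\varphi(B)=\sum_{p=1}^N(d_p-d_{p+1})(\eta_{|[p]\cup B|}-\eta_{|B|})=\Phi_{|B|}([N]\setminus B).
\]
For rational $\tau_0\ge0$ and a suitable integer $\kappa$, concatenate $\kappa\tau_0$ noise slots and, for each $p$, $\kappa(d_p-d_{p+1})/N!$ copies of the block with $A=[p]$. Then $D_k=\kappa d_k$ and $r(B)=\kappa|B|(\tau_0+\varphi(B))$. By Lemma~\ref{lem:key}, the tuple $(d_k/(\varphi(\emptyset)+\tau_0))_k$ is achievable provided that
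\begin{equation}\label{eq:tau}
\tau_0\ge\frac{|J|\varphi(J)-|B|\varphi(B)}{|B|-|J|}\qquad\text{for all }J\in\mathcal J,\ B\supsetneq J.
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bcc}]
Necessity was shown above. We claim that among pairs with $|J|=s$ and $|B|=m$, the pair $(J^*,B^*)$ maximizes the right side of \eqref{eq:tau}. It suffices to show that for each $p$ it maximizes $s\eta_x-m\eta_z$, where $x=|[p]\cup J|$ and $z=|[p]\cup B|$. Every pair has $z\ge z^*=\max(m,p)$ and $x\le\min(s+p,z)$, while $(J^*,B^*)$ gives $z^*$ and $x^*=\min(s+p,z^*)$. If $x^*=s+p$ the claim is immediate. If $x^*=z^*$, then $s(\eta_x-\eta_{x^*})\le s(\eta_z-\eta_{z^*})\le m(\eta_z-\eta_{z^*})$, as required.

Now $\varphi(B^*)=\sum_{i>m}d_i/i$ and $\varphi(J^*)=\varphi(B^*)+\sum_{i\le m-s}d_i/(s+i)$. So the maximum equals $F_m-\varphi(\emptyset)$, which is nonnegative for $m=K$. Taking $\tau_0=\max_mF_m-\varphi(\emptyset)$ achieves $(d_k/\max_mF_m)_k$. By closure, \eqref{eq:region} is sufficient.

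The region is convex and symmetric, so the sum is largest when all $d_k$ equal some $d$. Then $F_m=d\,(m\eta_m-s\eta_s)/(m-s)$. This increases with $m$, because $m\eta_m$ has the increasing differences $\eta_m+1$. Setting $F_K=1$ gives the sum SDoF.
\end{IEEEproof}

\subsection{External Eavesdroppers}
\begin{theorem}[sum SDoF]\label{thm:ext}
With $K$ users, $L\ge1$ external eavesdroppers and $M\ge K+L$, the sum SDoF is $K^2/(K\eta_K+\eta_{K+1}-1)$.
\end{theorem}
\begin{IEEEproof}
Let $J$ consist of one eavesdropper. Lemma~\ref{lem:outer} with $B=[K]\cup J$ gives $\sum_{i\le K}d_{(i)}\bigl(\frac1i+\frac1{K(i+1)}\bigr)\le1$. Both factors decrease with $i$, so Chebyshev's sum inequality yields the upper bound.

For achievability take $d_1=\dots=d_K=1$. Then $\varphi(\emptyset)=\eta_K$ and $\varphi(J)=\eta_{K+1}-1$. We check \eqref{eq:tau} for $\tau_0=\varphi(J)/K$. It is clear if $m=|B|\ge K+1$. If $m\le K+1$, then $\varphi(B)\ge\eta_{K+1}-\eta_m$, so the right side is at most $(m\eta_m-1)/(m-1)-\eta_{K+1}$. This increases with $m$ and equals $\tau_0$ at $m=K+1$.
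\end{IEEEproof}

\section{Fewer Antennas than Receivers}

\begin{theorem}[wiretap channel]\label{thm:wt}
Let $d(M,L)$ be the SDoF of one user against $L\ge1$ external eavesdroppers. Then
\[
d(M,L)=\frac23\ \text{ if }L<M,\qquad d(M,M)=\frac{2M^2}{3M^2+1},\qquad \frac47\le d(M,L)\le\frac{2M^2}{3M^2+1}\ \text{ if }L>M.
\]
\end{theorem}

\begin{theorem}[three users, two antennas]\label{thm:three}
For $K=3$, $M=2$ and $s=1$, a tuple with $d_1\ge d_2\ge d_3\ge0$ is achievable if and only if
\[
3d_1+2d_2+d_3\le2\qquad\text{and}\qquad13d_1+5d_2+5d_3\le8.
\]
\end{theorem}

The case $L<M$ of Theorem~\ref{thm:wt} is Theorem~\ref{thm:ext} with $K=1$. Since $4/7>1/2$, delayed CSIT from the eavesdroppers gives a fixed gain over \cite{LA}, however many they are.

\subsection{Upper Bounds on the SDoF}
For an integer \emph{level} $\lambda\ge0$, let $\fl{z}{\lambda}$ round all real and imaginary parts of $z$ down to multiples of $2^\lambda$. In this subsection we use the rounded variables
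\[
X_t=\fl{\xv_t}{0},\qquad Y_{k,t}=\fl{\hv_{k,t}^\T X_t}{0}.
\]
The difference between $Y_{k,t}$ and the true output $y_{k,t}$ has bounded second moment. Therefore $H(Y_k^n\mid y_k^n)=O(n)$ and $I(W_k;y_k^n\mid Y_k^n)\le h(y_k^n-Y_k^n)-h(\xi_k^n)=O(n)$. So \eqref{eq:sec} remains valid, and with $a_k=H(Y_k^n\mid W_k)$,
\begin{equation}\label{eq:fano}
R_k+a_k\lesssim H(Y_k^n)\lesssim n\log P.
\end{equation}

Constants $C$ and $O(\cdot)$ depend only on $M$ and the fading law. Conditioning on all entries of $\hv$ except the one that multiplies the largest entry of a vector $\vv\ne0$ gives
\begin{equation}\label{eq:ball}
\Pr\{|\hv^\T\vv|\le\epsilon\|\vv\|\}\le C\epsilon^2.
\end{equation}
We use two counts of lattice points.
\begin{itemize}
\item[(C1)] Given $\fl{X_t}{\lambda}$, the variable $\fl{Y_{k,t}}{\lambda'}$ has at most $C(1+\|\hv_{k,t}\|)^24^{(\lambda-\lambda')^+}$ possible values.
\item[(C2)] Given $\fl{Y_{k,t}}{\lambda}$ for $M$ receivers with channel matrix $\mathbf H$, the variable $\fl{X_t}{\lambda}$ has at most $C(1+\|\mathbf H^{-1}\|)^{2M}$ possible values.
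\end{itemize}
The channel-dependent factors have finite expected logarithm. For (C2) this follows from \eqref{eq:ball}, since each column norm of $\mathbf H^{-1}$ is the reciprocal of the distance from a row of $\mathbf H$ to the span of the others.

The next lemma says that, for any input law, there is a level above which a receiver learns the whole input vector, and below which its output has full entropy. The proof adapts the energy method for projections \cite{Kau,FH}. Its collision estimate is the one used for aligned image sets \cite{DJ}.

\begin{lemma}\label{lem:level}
Let $X$ take values in $(\mathbb Z+i\mathbb Z)^M$ with $\E\|X\|^2\le p$. Let $\hv$ be a channel vector independent of $(X,U)$, and let $Y=\fl{\hv^\T X}{0}$. There is a level $\Lambda=\Lambda(X,U)$ such that $Q=(\Lambda,\fl{X}{\Lambda})$ satisfies
\[
H(\Lambda)\le\delta,\qquad H(Q\mid Y,U,\hv)\le\delta,\qquad H(Y\mid Q,U,\hv)\ge2\E\Lambda-\delta,
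\]
where $\delta=O(\log\log(4+p))$.
\end{lemma}
\begin{IEEEproof}
Let $\mu$ be the law of $X$ given $U$, and let $\mu_\lambda$ be the $\mu$-mass of the closed ball of radius $2^\lambda$ about $X$. Put $\omega_\lambda=1/((\lambda+1)(\lambda+2))$, so that $\sum_\lambda\omega_\lambda=1$. Let $\Lambda$ be the least maximizer of $4^{-\lambda}\mu_\lambda/\omega_\lambda$.

Let $\pi$ be the probability of the observed value of $Y$ given $(U,\hv)$. By \eqref{eq:ball}, inputs $x\ne x'$ give the same output with probability at most $2C/\|x-x'\|^2$. Hence
\[
\E[\pi\mid X,U]\le C'\sum_{\lambda\ge0}4^{-\lambda}\mu_\lambda\le C'4^{-\Lambda}\mu_\Lambda/\omega_\Lambda,
\]
and Jensen's inequality gives
\begin{equation}\label{eq:energy}
H(Y\mid U,\hv)\ge2\E\Lambda+\E\log(1/\mu_\Lambda)-\E\log(1/\omega_\Lambda)-O(1).
\end{equation}
The left side is at most $\log(1+p)+O(1)$, and $\log(1/\omega_\lambda)\le2\log(\lambda+2)$. So $\E\Lambda=O(\log(2+p))$ and $H(\Lambda)\le\E\log(1/\omega_\Lambda)=O(\log\log(4+p))$.

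The ball of radius $2^\lambda$ about $X$ lies in the union of the $3^{2M}$ level-$\lambda$ cubes around the cube of $X$. Give each pair $(\lambda,\text{cube})$ the weight $3^{-2M}\omega_\lambda$ times the $\mu$-mass of this union. The weights sum to $1$, so Gibbs' inequality gives
\[
H(Q\mid U)\le\E\log(1/\mu_\Lambda)+\E\log(1/\omega_\Lambda)+O(1).
\]
Together with \eqref{eq:energy}, this yields
\[
H(Y\mid Q,U,\hv)-H(Q\mid Y,U,\hv)=H(Y\mid U,\hv)-H(Q\mid U)\ge2\E\Lambda-\delta.
\]
The first term is at most $2\E\Lambda+O(1)$ by (C1). Both remaining claims follow.
\end{IEEEproof}

We apply Lemma~\ref{lem:level} in each slot with $p=\E\|X_t\|^2$. By concavity the errors $\delta$ sum to $O(n\log\log P)\lesssim0$.

\begin{lemma}\label{lem:main}
Let $N\ge M+1$ and $\mathcal E=\{2,\dots,M+1\}$. Let $\Gamma_t$ be levels of finite mean, determined by $(W,X^t,S^{t-1})$, with $\sum_tH(\Gamma_t)\lesssim0$. Put $\hat X=(\Gamma_t,\fl{X_t}{\Gamma_t})_{t\le n}$ and $g=H(Y_1^n)-2\sum_t\E\Gamma_t$. Then
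\[
2\sum_{j\in\mathcal E}I(\hat X;Y_j^n\mid W_j)\gtrsim(M-1)g+\Bigl(1+\frac1M\Bigr)H(\hat X\mid W_{\mathcal E}).
\]
\end{lemma}
\begin{IEEEproof}
For $j\in\mathcal E$ we define $Z_{j,t}$ recursively in $t$. Let $\Lambda_{j,t}$ be the level of Lemma~\ref{lem:level} for $X_t$ and $U_{j,t}=(W_j,Y_j^{t-1},Z_j^{t-1},S^{t-1})$. Put $\Theta_t=(\Gamma_t,(\Lambda_{j,t})_{j\in\mathcal E})$, $m_{j,t}=\max(\Gamma_t,\Lambda_{j,t})$ and
\[
Q_{j,t}=(\Theta_t,\fl{X_t}{m_{j,t}}),\qquad Z_{j,t}=(Q_{j,t},\fl{Y_{j,t}}{\Gamma_t}).
\]
The triple $(X_t,U_{j,t},\Theta_t)$ is independent of $(S_t,\dots,S_n)$, and $\sum_tH(\Theta_t)\lesssim0$. Define
\begin{gather*}
\varepsilon_j=H(Z_j^n\mid W_j),\qquad F=H(Z_{\mathcal E}^n\mid W_{\mathcal E}),\qquad\sigma_j=\sum_tH(Q_{j,t}\mid Z_j^{t-1},W_j),\\
\beta_j=2\sum_t\E[m_{j,t}-\Gamma_t],\qquad\zeta_j=2\sum_t\E\Bigl[\min_{2\le i\le j}m_{i,t}-\Gamma_t\Bigr],\qquad\zeta=\zeta_{M+1}.
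\end{gather*}

\emph{One receiver.} Lemma~\ref{lem:level} and the chain rule give $H(Z_j^n\mid Y_j^n,W_j)\lesssim0$, and (C1) gives $H(Z_j^n\mid\hat X)\lesssim0$. Since $H(Z)\le I(A;B)+H(Z|A)+H(Z|B)$ for any discrete variables,
\begin{equation}\label{eq:s1}
\varepsilon_j\lesssim I(\hat X;Y_j^n\mid W_j).
\end{equation}
Next let $\Xi=(U_{j,t},\Theta_t,\fl{X_t}{\Lambda_{j,t}})$, which determines $(Q_{j,t},Z_j^{t-1},W_j)$. Dropping the indices $j,t$, Lemma~\ref{lem:level} and (C1) give
\[
H(\fl{Y}{\Gamma}\mid\Xi)=H(Y\mid\Xi)-H(Y\mid\Xi,\fl{Y}{\Gamma})\ge2\E\Lambda-\delta-H(\Theta)-2\E\min(\Lambda,\Gamma)-O(1).
\]
As $\Lambda-\min(\Lambda,\Gamma)=m-\Gamma$, the chain rule yields
\begin{equation}\label{eq:s2}
\varepsilon_j\gtrsim\sigma_j+\beta_j.
\end{equation}

\emph{Common knowledge.} For $j\ge3$ let $\ell_t=\max(m_{j,t},\min_{2\le i<j}m_{i,t})$. The sequence $(\Theta_t,\fl{X_t}{\ell_t})_{t\le n}$ is a function of $Z_j^n$, and also a function of $(Z_i^n)_{2\le i<j}$. By (C1) its entropy is at least $H(Y_1^n)-2\sum_t\E\ell_t-O(n)$. Using $\max(x,y)=x+y-\min(x,y)$, we get
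\[
I\bigl(Z_j^n,W_j;(Z_i^n,W_i)_{2\le i<j}\bigr)\gtrsim g-\beta_j-\zeta_{j-1}+\zeta_j.
\]
Sum over $j=3,\dots,M+1$. Since the messages are independent and $\zeta_2=\beta_2$,
\begin{equation}\label{eq:s3}
\sum_{j\in\mathcal E}\varepsilon_j-F\gtrsim(M-1)g-\sum_{j\in\mathcal E}\beta_j+\zeta.
\end{equation}

\emph{All $M$ receivers.} The variables $(Q_{j,t})_{j\in\mathcal E}$ determine $X_t$ at level $\min_jm_{j,t}$. So (C2), the chain rule and (C1) give
\begin{equation}\label{eq:s4}
H(\hat X\mid W_{\mathcal E})\lesssim F\lesssim\sum_j\sigma_j+M\zeta.
\end{equation}
By \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:s4},
\[
2\sum_j\varepsilon_j\gtrsim(M-1)g+F+\zeta+\sum_j\sigma_j\gtrsim(M-1)g+(1+1/M)F.
\]
Now apply \eqref{eq:s1} and the left part of \eqref{eq:s4}.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorem~\ref{thm:wt} for $L\ge M$]
Let $\Gamma_t$ be the level of Lemma~\ref{lem:level} for $X_t$ and $U=(W_1,Y_1^{t-1},S^{t-1})$. Then $H(\hat X\mid W_1,Y_1^n)\lesssim0$ and $2\sum_t\E\Gamma_t\lesssim a_1$. By (C1) and \eqref{eq:fano}, $H(\hat X)\gtrsim g\gtrsim R_1$. For each eavesdropper $j$, secrecy gives
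\[
I(\hat X;Y_j^n)\lesssim I(W_1,Y_1^n;Y_j^n)\le I(W_1;Y_j^n)+a_1\lesssim a_1.
\]
Lemma~\ref{lem:main} therefore yields $2Ma_1\gtrsim(M+1/M)R_1$. With \eqref{eq:fano}, this gives $d_1\bigl(1+\frac{M^2+1}{2M^2}\bigr)\le1$.
\end{IEEEproof}

\begin{IEEEproof}[Converse of Theorem~\ref{thm:three}]
Let $\alpha=H(X^n\mid W)$ and $R=R_1+R_2+R_3$. Secrecy gives $a_j\lesssim H(Y_j^n\mid W)\le\alpha$. By (C2) and the symmetry of the current outputs,
\[
H(X_t\mid X^{t-1},W_j)\le2H(Y_{j,t}\mid X^{t-1},W_j)+O(1)\le2H(Y_{j,t}\mid Y_j^{t-1},W_j)+O(1).
\]
Summing over $t$ and using Fano's inequality,
\begin{equation}\label{eq:two}
2a_j\gtrsim H(X^n\mid W_j)\gtrsim R-R_j+\alpha.
\end{equation}
For $j=3$ this implies $\alpha\gtrsim R_1+R_2$. Then $j=1$ and \eqref{eq:fano} give $2n\log P\gtrsim3R_1+2R_2+R_3$.

Lemma~\ref{lem:main} with $\Gamma_t=0$ gives
\[
4\alpha\gtrsim2(a_2+a_3)\gtrsim(R_1+a_1)+\tfrac32(R_1+\alpha),
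\]
that is, $5\alpha\gtrsim5R_1+2a_1$. Inserting this in \eqref{eq:two} with $j=1$ gives $8a_1\gtrsim5R$. By \eqref{eq:fano}, $8n\log P\gtrsim8R_1+5R$.
\end{IEEEproof}

\subsection{Achievability: Wiretap Channel}
\emph{The case $L=M$.} Let $q=M!$. Send $M$ fresh data symbols in each of $Mq$ slots. In each slot, select the forms heard by all eavesdroppers but one, leaving out each eavesdropper $q$ times. The selected forms and the user's own observations a.s.\ determine the data.

For each eavesdropper $j$, deliver its $(M-1)q$ selected forms to the user by Lemma~\ref{lem:mat}, applied to the $M$ receivers other than $j$ with $A=\{1\}$. This takes $(M-1)q$ slots. It tells $j$ nothing new, and it gives every other eavesdropper at most $(M-1)q/2$ dimensions. Altogether $\tau=D_1=M^2q$, and every eavesdropper has
\[
r(\{j\})\le Mq+(M-1)^2q/2=(M^2+1)q/2.
\]
Corollary~\ref{cor:single} gives the SDoF $2M^2/(3M^2+1)$.

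\emph{Arbitrary $L$.} We apply the monomial alignment of \cite{CJ}, used for compound wiretap channels in \cite{Khi}, to past channel states. For an integer $q\ge1$ let $\nu=(q+1)^L+q^L$. In slot $t\le\nu$ send fresh symbols $(a_t,b_t)$ on two antennas. Up to scaling, receiver $k$ hears $a_t+\theta_{k,t}b_t$, where the $\theta_{k,t}$ are independent and have densities. For an exponent vector $\gamma$ indexed by the eavesdroppers, let $\wv_\gamma\in\CC^\nu$ have entries $\prod_{j=2}^{L+1}\theta_{j,t}^{\gamma_j}$. Now send, one per slot, first $\wv_\gamma^\T\av$ for all $\gamma\in\{0,\dots,q\}^L$, and then $\wv_\gamma^\T\bv$ for all $\gamma\in\{1,\dots,q\}^L$.

The last $q^L$ slots tell eavesdropper $j$ nothing new. Indeed, if $\gamma'$ is $\gamma$ with $\gamma_j$ lowered by one, then $j$ already knows $\wv_{\gamma'}^\T\av$ and $\wv_{\gamma'}^\T\av+\wv_\gamma^\T\bv$.

The user obtains $\sum_tw_{\gamma,t}\theta_{1,t}b_t$ for $\gamma\in\{0,\dots,q\}^L$ and $\wv_\gamma^\T\bv$ for $\gamma\in\{1,\dots,q\}^L$. The matrix of these equations consists of $\nu$ distinct monomials evaluated at $\nu$ independent points. Its determinant is a nonzero polynomial, so the user a.s.\ recovers $\bv$ and then $\av$. Thus $\tau=D_1=2\nu$ and $r(\{j\})\le\nu+(q+1)^L$. As $q\to\infty$, Corollary~\ref{cor:single} gives $2/(2+\frac32)=4/7$. This completes the proof of Theorem~\ref{thm:wt}.

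\subsection{Achievability: Three-User BCC}
We use two small blocks, with $\{i,j,k\}=\{1,2,3\}$. The first is adapted from the two-antenna scheme of \cite{MAT}.

Block $\mathsf P_{ij}$ sends $\av\in\CC^2$ to $i$ and $\bv\in\CC^2$ to $j$:
\[
\xv_1=\av+\bv,\qquad\xv_2=[\hv_{i,1}^\T\bv\quad\hv_{j,1}^\T\av]^\T,\qquad\xv_3=[\hv_{k,2}^\T\xv_2\quad0]^\T.
\]
Receivers $i$ and $j$ recover $\xv_2$ and then their data. The interference dimensions at $i,j,k$ are $1,1,2$.

Block $\mathsf S_k$, for $\{j,k\}=\{2,3\}$, sends four symbols to receiver $1$. Slots $1$ and $2$ carry two symbols each, slot $3$ carries the two forms heard by $k$, and slot $4$ carries the form heard by $j$ in slot $3$. The interference dimensions at $1,k,j$ are $0,2,3$.

We can also merge $\mathsf P_{12},\mathsf P_{13},\mathsf P_{23}$, as in \cite{MAT}. Each receiver has already heard one of the three forms sent in their last slots, so two differences of these forms can replace the three slots. Corollary~\ref{cor:single} now gives Table~\ref{tab:three}.

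\begin{table}[ht]
\caption{Corner points for $K=3$ and $M=2$.}\label{tab:three}
\centering
\begin{tabular}{|c|c|c|c|}\hline
blocks & $\tau$ & $r(\{1\}),r(\{2\}),r(\{3\})$ & SDoF tuple\\\hline\hline
$\mathsf S_2,\mathsf S_3$ & 8 & $0,5,5$ & $(8,0,0)/13$\\\hline
$\mathsf P_{12},\mathsf S_3$ & 7 & $1,4,4$ & $(6,2,0)/11$\\\hline
$\mathsf P_{12},\mathsf P_{13}$ & 6 & $2,3,3$ & $(4,2,2)/9$\\\hline
$\mathsf P_{12}$ & 3 & $1,1,2$ & $(2,2,0)/5$\\\hline
merged & 8 & $4,4,4$ & $(4,4,4)/12$\\\hline
\end{tabular}
\end{table}

The cone $d_1\ge d_2\ge d_3\ge0$ has the extreme rays $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. The two constraints of Theorem~\ref{thm:three} coincide on the plane $d_1+d_3=3d_2$, which meets the boundary of the cone in the rays $(3,1,0)$ and $(2,1,1)$. So within this cone the region is the convex hull of the origin and the five tuples of Table~\ref{tab:three}. Time sharing completes the proof of Theorem~\ref{thm:three}.

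\section{Conclusions}
With at least as many antennas as receivers, we found the whole SDoF region of the MISO BCC with delayed CSIT, for every coalition size, and the sum SDoF against external eavesdroppers. The hypothesis $M\ge K$ cannot be removed from Theorem~\ref{thm:bcc}. For $s=1$ and $M<K$, Theorem~\ref{thm:wt} excludes the point $(2/3,0,\dots,0)$, which satisfies \eqref{eq:region}.

Below that threshold we solved the three-user BCC and the wiretap channel with $M$ eavesdroppers. We have not determined the BCC region for $K\ge4$ and $M<K$, or the exact value of $d(M,L)$ for $L>M$.

\begin{thebibliography}{99}
\bibitem{three} Article on the sum SDoF of the three-user MIMO broadcast channel with confidential messages and delayed CSIT, University of Surrey Open Research repository, record 99822353802346 (cited from its abstract).
\end{thebibliography}

\end{document}
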